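# Sharp weighted estimates for fractional spherical maximal operators: endpoints, two weights, and fractal sets of radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents and all pairs of power weights for which the fractional spherical maximal operator is bounded. This extends the one-weight theorem of Basak, Choudhary, Shen and Spector to two weights and to the boundary of the type set. The unweighted boundary case answers a question of Basak, Choudhary and Spector, and contains the local endpoint theorem of Lee and Zhao. We also solve the problem with one power weight for regular sets of radii of every dimension $s\in[0,1]$, and give a two-weight criterion for more general radial weights.

## 1. Results

Let $n\ge2$, and let $A_tf(x)$ be the mean of $f$ over the sphere of radius $t$ centred at $x\in\mathbb R^n$. For a closed subset $E$ of $(0,\infty)$ put $M_E^\alpha f=\sup_{t\in E}t^\alpha|A_tf|$. We study the inequality
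$$\big\||x|^bM_E^\alpha f\big\|_q\le C\big\||x|^af\big\|_p. \tag{1}$$

Let $N(F,\delta)$ be the least number of intervals of length $\delta$ that cover $F$. Call $E$ *$s$-regular*, $0\le s\le1$, if for some $C_0\ge2$ and all $L>0$:

- **(E1)** $N(E\cap I,\delta)\le C_0(|I|/\delta)^s$ for all intervals $I\subset[L,2L]$ and $0<\delta\le|I|$;
- **(E2)** $N(E\cap[L,C_0L],\delta)\ge C_0^{-1}(L/\delta)^s$ for $0<\delta\le L$.

Examples are $(0,\infty)$ with $s=1$, the lacunary set $2^{\mathbb Z}$ with $s=0$, and $\bigcup_k2^kE_0$ for any compact Ahlfors $s$-regular set $E_0\subset[1,2]$. Define
$$\alpha_0=\frac np-\frac nq,\quad \nu=\frac nq-\frac1p,\quad \kappa=n-1+\frac{n+1-2s}q-\frac{n+1}p,\quad \gamma=n-1+\frac{1-s}q-\frac np,$$
$$\mathcal T_s=\{(1/p,1/q):\ 1\le p\le q\le\infty,\ \nu\ge0,\ \kappa\ge0,\ \gamma>0\}.$$
This is the closed quadrilateral $OPQR$ with the side $[P,Q]$ removed, where $O=(0,0)$ and
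$$P=\Big(\tfrac{n-1}{n-1+s},\tfrac{n-1}{n-1+s}\Big),\quad Q=\Big(\tfrac{n-s}{n+1-s},\tfrac1{n+1-s}\Big),\quad R=\Big(\tfrac{n(n-1)}{n^2-1+2s},\tfrac{n-1}{n^2-1+2s}\Big).$$

### Previous results

Basak, Choudhary, Shen and Spector [BCSS] treat $E=(0,\infty)$ and $E=2^{\mathbb Z}$. They assume that $a=b$, that $\alpha=\alpha_0$, and that $(1/p,1/q)$ lies in the interior of $\mathcal T_s$ or on $(O,P)$. They show that (1) then holds exactly when $-\nu\le a\le\kappa$ and $a<\gamma$. This extends the power-weight results of [DV, CGG, JL].

On the edges $(O,R)$ and $(R,Q)$, even the unweighted inequality was open. Basak, Choudhary and Spector [BCS] proved restricted weak type there and asked whether weak or strong type holds. For the *local* operator, with $1\le t\le2$, strong type on these edges is due to S. Lee [SL]. Strong type at $R$ was recently proved by Lee and Zhao [LZ].

For general sets of radii, the case $p=q$, $a=b$ was solved up to endpoints in [FRS]. The endpoint $a=-(n-1)/p$ is treated in [FLLRS]. For $0<s<1$, the local unweighted estimates at $R$ in [AHRS, LRZZ] are of restricted weak type.

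### New results

**Theorem 1.** *Let $E$ be $s$-regular, $1\le p,q\le\infty$ and $\alpha,a,b\in\mathbb R$. Then (1) holds if*
$$(1/p,1/q)\in\mathcal T_s,\qquad \alpha=\alpha_0+a-b,\qquad -\nu\le b\le a\le\kappa,\qquad a<\gamma. \tag{2}$$
*Only (E1) is needed for this. Conversely, (2) is necessary for (1) if $E=(0,\infty)$, or if $a=b$, or if $\gamma\ne0$.*

Thus (1) is completely characterised for the full operator, and in the one-weight case for every regular set. The following parts are new:

- strong type on the edges $(O,R)$ and $(R,Q)$ and, for $s>0$, at $R$, with all admissible endpoint weights;
- the two-weight range $b<a$;
- the off-diagonal weighted estimates for $0<s<1$.

The only case left undecided is $\gamma=0$ with $a\neq b$ and $E\ne(0,\infty)$.

Call a radial weight $u$ *tame* if it is positive and finite and $u(r)\le Cu(r')$ whenever $1/2\le r/r'\le2$. Given tame $u,v$, put
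$$\mu=\alpha-\alpha_0,\qquad u_k=2^{k(\mu-\gamma)}u(2^k),\qquad w_l=2^{l\gamma}/v(2^l).$$

**Theorem 2.** *Let $E=(0,\infty)$ and $1\le p\le q\le\infty$. If $n=2$, exclude $2<p=q<\infty$. For tame $u,v$, the inequality $\|uM_E^\alpha f\|_q\le C\|vf\|_p$ holds if and only if $(1/p,1/q)\in\mathcal T_1$, $\mu\ge0$, and*

- **(W1)** $L^\mu u(r)r^\nu\lesssim v(L)L^\nu$ *for* $0<r\le L$;
- **(W2)** $L^\mu u(L)L^{-\kappa}\lesssim v(r)r^{-\kappa}$ *for* $0<r\le L$;
- **(W3)** $\sup_{m\in\mathbb Z}\|(u_k)_{k\ge m}\|_{\ell^q}\,\|(w_l)_{l\le m}\|_{\ell^{p'}}<\infty$.

In the excluded case the criterion is false, because of Besicovitch sets (§6).

### Method

We first prove weighted estimates for waves of unit frequency (§3 and §7). We then sum the frequencies using a gain in the interaction of high and low frequencies (§4). Lee and Zhao [LZ] use such a gain, which they obtain from bilinear restriction and decoupling. We obtain it from linear mixed-norm Strichartz estimates, which allows weights and fractal sets of radii. The proofs do not use the main theorems of [BCSS] or [LZ].

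## 2. Tools

In all upper bounds we assume only (E1). This condition passes to subsets and dilates of $E$, and constants depend on $E$ only through $s$ and $C_0$.

We may take $f\ge0$. Estimates for $C_c^\infty$ extend to Borel functions in the usual way, through lower semicontinuous majorants. We write $\langle x\rangle=1+|x|$ and $D_l=\{2^l\le|x|<2^{l+1}\}$. The $\Delta_l$, $l\in\mathbb Z$, are smooth Littlewood–Paley projections to $2^{l-1}\le|\xi|\le2^{l+1}$.

We use standard real and complex interpolation [BL], and the following results.

- **(T1)** Under (E1), $M_E^0$ is bounded on $L^p$ for $p>1+s/(n-1)$ [St, B2, SWW].
- **(T2)** The Riesz potential satisfies $\||x|^bI_\alpha f\|_q\lesssim\||x|^af\|_p$ if $1<p\le q<\infty$, $-n/q<b\le a<n/p'$ and $\alpha=\alpha_0+a-b>0$ [SW].
- **(T3)** If $1<p<\infty$, $0\le a<n/p'$ and $q\ge\max(p,2)$, then $\big(\sum_l\||x|^a\Delta_lf\|_p^q\big)^{1/q}\lesssim\||x|^af\|_p$. This follows from Minkowski's inequality and the weighted Littlewood–Paley inequality [K].
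- **(T4)** Suppose sublinear operators $T_j$, $j\ge0$, satisfy $\|T_j\|_{p\to q}\lesssim2^{-jh(1/p,1/q)}$ along a segment on which the affine function $h$ changes sign. Then $\sum_j|T_j|$ is of restricted weak type at the zero of $h$ [B1].
- **(T5)** For $1\le p\le q\le\infty$, (W3) is equivalent to $\|(u_k\sum_{l\le k}w_lh_l)_k\|_{\ell^q}\lesssim\|h\|_{\ell^p}$. This is Hardy's inequality [Br], applied to step functions.

Inequalities of type (1), also with the left side restricted to a ball, interpolate in all of $(1/p,1/q,\alpha,a,b)$. Indeed, for $\alpha=(1-\vartheta)\alpha'+\vartheta\alpha''$, Hölder's inequality gives
$$M_E^{\alpha}(f_0^{1-\vartheta}f_1^\vartheta)\le(M_E^{\alpha'}f_0)^{1-\vartheta}(M_E^{\alpha''}f_1)^\vartheta,$$
and one takes $f_i=|x|^{-a_i}(|x|^af)^{p/p_i}$.

The first lemma is a variant of [LZ, Lemma 2.3].

**Lemma 3.** *Let $1\le q<\infty$ and $\delta>0$. If $F_l\ge0$ and $\|F_lF_{l'}\|_{q/2}\le2^{-\delta|l-l'|}c_lc_{l'}$ for all $l,l'$, then $\|\sum_lF_l\|_q\lesssim\|c\|_{\ell^q}$.*

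*Proof.* Fix an integer $N\ge\max(q,2)$, so that $(\sum F_l)^q\le(\sum F_l^{q/N})^N$. Expand and apply Hölder's inequality, keeping the two extreme factors together:
$$\int\Big(\sum_lF_l\Big)^q\le N!\sum_{l_1\le\dots\le l_N}2^{-\delta q(l_N-l_1)/N}\max_ic_{l_i}^q.$$
A given index occurs in $O((m+1)^N)$ tuples with $l_N-l_1=m$. Summing in $m$ proves the lemma. ∎

**Lemma 4.** *Let $1/p_\pm=1/p\pm\epsilon\in(0,1)$, with $\epsilon>0$, and let $\eta\ne0$, $A>0$. Suppose nonnegative subadditive functionals satisfy $N_m(f)\le(A2^{\eta m})^{\pm1}\|f\|_{p_\pm}$. Then $\sum_mN_m(f)^p\lesssim\|f\|_p^p$, uniformly in $A$.*

*Proof.* Let $t_m=(A2^{\eta m})^{-2}$. Then $N_m(f)\le t_m^{-1/2}K(t_m,f;L^{p_+},L^{p_-})$, where $K$ is Peetre's functional. Now use $(L^{p_+},L^{p_-})_{1/2,p}=L^p$. ∎

## 3. Waves of unit frequency

In §3 and §4 let $0<s\le1$. Fix a real radial $\chi\in C_c^\infty(\{1/4<|\xi|<4\})$ equal to $1$ on $1/2\le|\xi|\le2$. Put $U_t=e^{it|D|}\chi(D)$.

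Let $Z\subset\{1,2,\dots\}$ satisfy
$$\#(Z\cap I)\le C_1|I|^s\quad\text{for all intervals with }|I|\ge1. \tag{3}$$
For functions of $(k,x)\in Z\times\mathbb R^n$ we use the norms of $\ell^\rho L^r=\ell^\rho(Z;L^r(\mathbb R^n))$. We write $\|\cdot\|_q$ when $\rho=r=q$. Constants depend on $Z$ only through $C_1$.

**Lemma 5.** *Let $B$ be a ball of radius $L\ge1$.*

(a) $\|U_kf\|_{L^\infty(\mathbb R^n)}\lesssim k^{-(n-1)/2}\|f\|_1$.

(b) $\|U_kf\|_{L^\infty(\mathbb R^n)}\lesssim k^{-(n-1)/2}L^{n-1}\|f\|_\infty$ *if $f$ is supported in $B$.*

(c) $\|U_kf\|_{L^2(Z\times B)}\lesssim L^{s/2}\|f\|_2$.

(d) $\|U_kf\|_{\ell^\rho L^r}\lesssim\|f\|_2$ *if* $2<\rho,r<\infty$ *and* $\frac{2s}\rho+\frac{n-1}r=\frac{n-1}2$.

*Proof.* By stationary phase, the kernels of $U_t$ and $U_tU_0^*$ are
$$O_N\big(\langle t\rangle^{-(n-1)/2}\langle|x|-|t|\rangle^{-N}\big).$$
This gives (a). It also gives (b), because every sphere meets $B$ in area $O(L^{n-1})$.

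For (c), the operator $1_BU_kU_{k'}^*1_B$ has $L^2$ norm $O(1)$. If $|k-k'|\ge4L$, its norm is $O(|k-k'|^{-2})$. By (3), these norms sum over $k'\in Z$ to $O(L^s)$. Now use Schur's test and $TT^*$.

For (d) we use $TT^*$ as in [AHRS]. We have $\|U_kU_{k'}^*\|_{r'\to r}\lesssim\langle k-k'\rangle^{-2s/\rho}$. By (3), this kernel lies in weak $\ell^{\rho/2}(Z)$ in each variable, uniformly in the other. Hence it maps $\ell^{\rho'}(Z)$ to $\ell^\rho(Z)$, by the weak Young inequality [F, Theorem 6.36]. ∎

Put
$$\lambda=(n-1)\Big(\frac1p-\frac12\Big),\qquad \zeta=\frac{n-1}{p'}-\frac{n-1+2s}q.$$
Then
$$\lambda+\tfrac{n-1}2=\alpha_0+\nu,\qquad \zeta=\kappa-2\nu. \tag{4}$$

Let $H=(\frac12,\frac12)$, $V=(1,0)$ and $S=\big(\frac12,\frac{n-1}{2(n-1+2s)}\big)$. The line $\zeta=0$ contains $V$, $R$ and $S$. At these points $q/p$ equals $\infty$, $n$ and $1+\frac{2s}{n-1}$, respectively.

If $n\ge3$ or $s<1/2$, set $X=S$. Otherwise let $X$ be the point of this line with $q/p=9/5$. In either case $R$ lies in the *open* segment $(X,V)$.

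Call $z=(\frac1p,\frac1q,\tau,a,b)$ *valid* if
$$\|\langle x\rangle^bk^\tau U_kf\|_q\lesssim\|\langle x\rangle^af\|_p.$$
These estimates and their mixed-norm versions interpolate in all parameters, by Stein's interpolation theorem.

**Proposition 6.** *The following tuples are valid for $(1/p,1/q)$ in the stated sets.*

(i) $(\frac1p,\frac1q,\lambda,0,0)$*, on $[X,V]$.*

(ii) $(\frac1p,\frac1q,\lambda+\zeta,\zeta,0)$*, in the open triangle $OXV$.*

(iii) $(\frac1p,\frac1q,\lambda+\frac\zeta2,0,0)$*, in the open triangle $HXV$.*

(iv) $(\frac1p,\frac1q,\lambda,0,\frac\zeta2)$*, in the open triangle $HXV$, provided $Z\subset[K,2K]$. The bound is uniform in $K$.*

*Proof.* (i) At $V$ and $S$ this is Lemma 5(a) and (d). When $X\ne S$, the estimate at $X$ is proved in §7. Interpolation gives the segment.

(ii) Let $f_0=f1_{B(0,2)}$, and $f_l=f1_{D_l}$ for $l\ge1$. Interpolating (i) with Lemma 5(b) gives
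$$\|k^{\lambda+\zeta}U_kf_l\|_q\lesssim2^{l\zeta}\|f_l\|_p=:c_l$$
throughout the triangle. Use this with the same $p$ and with $1/q_\pm=1/q\pm\epsilon$. Then $\lambda$ is unchanged, and $\zeta$ becomes $\zeta_\pm=\zeta\mp(n-1+2s)\epsilon$. For $F_l=k^{\lambda+\zeta}|U_kf_l|$ and $l\ge l'$ we get
$$\|F_lF_{l'}\|_{q/2}\le\|k^{\lambda+\zeta_+}U_kf_l\|_{q_+}\|k^{\lambda+\zeta_-}U_kf_{l'}\|_{q_-}\lesssim2^{-(n-1+2s)\epsilon(l-l')}c_lc_{l'}.$$
Lemma 3 and $p\le q$ give (ii).

(iii), (iv) Let $Z'=Z\cap[K,2K]$ and $L\ge1$. In the triangle $HXV$ we have
$$\|U_kf\|_{L^q(Z'\times\mathbb R^n)}\lesssim K^{-\lambda-\zeta/2}\|f\|_p,\qquad \|U_kf\|_{L^q(Z'\times B(0,L))}\lesssim K^{-\lambda}L^{-\zeta/2}\|f\|_p.$$
On $[X,V]$ both follow from (i). At $H$, where $\lambda=0$ and $\zeta=-s$, they follow from Plancherel's theorem and Lemma 5(c). Interpolation gives the triangle.

Now fix $q$ and vary $1/p$. The derivatives of $\lambda+\zeta/2$ and of $\zeta$ are $(n-1)/2$ and $-(n-1)$, both nonzero. So Lemma 4 applies to each of the sequences
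$$2^{m(\lambda+\zeta/2)}\|U_kf\|_{L^q((Z\cap[2^m,2^{m+1}])\times\mathbb R^n)},\qquad K^\lambda2^{m\zeta/2}\|U_kf\|_{L^q(Z'\times B(0,2^m))}\qquad(m\ge0).$$
Both therefore have $\ell^p$ norm $O(\|f\|_p)$. Since $p\le q$, this proves (iii) and (iv). ∎

## 4. Summing the frequencies

Let $\Omega(x)=\langle x\rangle^{-N}$ with $N$ large. If $\hat g$ is supported in $1/2\le|\xi|\le2$ and $k\ge1$, then
$$\sup_{k\le t<k+1}|A_tg|\lesssim k^{-(n-1)/2}\,\Omega*\big(|U_kg|+|U_k\bar g|\big). \tag{5}$$
Indeed, for $t|\xi|\ge1/4$ the multiplier of $A_t$ is $\sum_\pm e^{\pm it|\xi|}\varphi_\pm(t|\xi|)$, where $\varphi_\pm$ are symbols of order $-(n-1)/2$. The functions $k^{(n-1)/2}e^{\pm i(t-k)|\xi|}\varphi_\pm(t|\xi|)\chi(\xi)$ form a bounded set in $C_c^\infty$. Finally, $|U_{-k}g|=|U_k\bar g|$.

Define
$$Z_l=\{k\ge1:\ [k,k+1)\cap2^lE\ne\emptyset\}.$$
These sets satisfy (3) uniformly in $l$. To see this, apply (E1) on dyadic intervals and sum a geometric series, using $s>0$.

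Let $z_S=(S,0,0,0)$ be the tuple of the Strichartz estimate at $S$.

**Proposition 7.** *Let $1<p<q<\infty$, $q\ge2$, $-n/q<b\le0\le a<n/p'$ and $\alpha=\alpha_0+a-b$. Put $z=(\frac1p,\frac1q,\alpha-\frac{n-1}2,a,b)$. Suppose that for some $\delta>0$ the tuple $z+\delta(z-z_S)$ is valid, uniformly for $Z=Z_l$, $l\in\mathbb Z$. Then (1) holds.*

*Proof.* **Mixed norms.** The tuple $z$ is a convex combination of a valid tuple and $z_S$, with positive weight on $z_S$. In this interpolation, replace the estimate at $z_S$ by nearby estimates from Lemma 5(d). For small $\epsilon>0$ this gives
$$\|\langle x\rangle^bk^{\alpha-\frac{n-1}2}U_kg\|_{\ell^{\rho_\pm}L^{r_\pm}}\lesssim\|\langle x\rangle^ag\|_p,\qquad \frac1{r_\pm}=\frac1q\pm2s\epsilon,\quad \frac1{\rho_\pm}=\frac1q\mp(n-1)\epsilon. \tag{6}$$
We take $\epsilon$ so small that $b>-n/r_\pm$.

For $-n/r<b\le0$ we have $\||x|^b\,\Omega*G\|_r\lesssim\|\langle x\rangle^bG\|_r$. On $|x|\ge1$ this follows from Young's inequality. On $|x|\le1$, bound $\Omega*G$ pointwise by Hölder's inequality. The dual estimate is $\|\langle x\rangle^a\,\Omega*G\|_p\lesssim\||x|^aG\|_p$. For $g$ as in (5) we have $|g|\lesssim\Omega*|g|$, and hence $\|\langle x\rangle^ag\|_p\lesssim\||x|^ag\|_p$.

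Let $f\in C_c^\infty$, and put
$$c_l=\||x|^a\Delta_lf\|_p,\qquad F_{l,k}(x)=|x|^b\sup_{k\le2^lt<k+1}t^\alpha|A_t\Delta_lf(x)|.$$
Apply (5), (6) and the preceding paragraph to $g=(\Delta_lf)(2^{-l}\cdot)$, and rescale. Since $\alpha+b-a-n/p=-n/q$, we obtain
$$\|F_{l,k}\|_{\ell^{\rho_\pm}(Z_l;L^{r_\pm})}\lesssim2^{-ln(1/r_\pm-1/q)}c_l=2^{\mp2ns\epsilon l}c_l. \tag{7}$$

**The gain.** Linearise the supremum by a measurable function $t(x)\in E$, and put
$$G_l(x)=|x|^bt(x)^\alpha|A_{t(x)}\Delta_lf(x)|\,1_{\{2^lt(x)\ge1\}}.$$
Let $l\ge l'$. Let $I$ run over the intervals $2^{-l'}[k',k'+1)$ with $k'\in Z_{l'}$, and put $Y_I=\{x:t(x)\in I\}$. These sets are disjoint, and $G_{l'}$ vanishes outside their union. By Hölder's inequality,
$$\|G_lG_{l'}\|_{q/2}\le\Big(\sum_I\|G_l\|_{L^{r_+}(Y_I)}^{\rho_+}\Big)^{1/\rho_+}\Big(\sum_I\|G_{l'}\|_{L^{r_-}(Y_I)}^{\rho_-}\Big)^{1/\rho_-}.$$
By (7), the second factor is $O(2^{2ns\epsilon l'}c_{l'})$.

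For the first factor, note that $Z_l\cap2^lI$ has $O(2^{(l-l')s})$ elements and that $r_+<\rho_+$. Hence
$$\|G_l\|_{L^{r_+}(Y_I)}\le\Big(\sum_{k\in Z_l\cap2^lI}\|F_{l,k}\|_{r_+}^{r_+}\Big)^{1/r_+}\lesssim2^{(l-l')s(n-1+2s)\epsilon}\Big(\sum_{k\in Z_l\cap2^lI}\|F_{l,k}\|_{r_+}^{\rho_+}\Big)^{1/\rho_+}.$$
Sum over $I$ and use (7) again. This gives
$$\|G_lG_{l'}\|_{q/2}\lesssim2^{-s(n+1-2s)\epsilon(l-l')}c_lc_{l'}.$$
Since $s(n+1-2s)>0$, Lemma 3 and (T3) give $\|\sum_lG_l\|_q\lesssim\||x|^af\|_p$.

**Low frequencies.** The kernel of $t^\alpha A_t\sum_{2^lt<1}\Delta_l$ is $O(t^{\alpha-n}\langle x/t\rangle^{-n})$. This is $O(|x|^{\alpha-n})$, because the hypotheses imply $0<\alpha<n$. So (T2) bounds this part. ∎

**Corollary 8.** *Assume (E1) with $s>0$.*

(a) *On $[R,Q)$:* $\|M_E^{\alpha_0}f\|_q\lesssim\|f\|_p$.

(b) *On $(O,R)$:* $\|M_E^{\alpha_0+\kappa}f\|_q\lesssim\||x|^\kappa f\|_p$.

(c) *On $(R,Q)$:* $\||x|^{-\nu}M^0_{E\cap[1,2]}f\|_q\lesssim\|f\|_p$.

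*Proof.* We have $R\in(X,V)$ and $Q\in[H,V)$. Therefore $(O,R)$ lies in the open triangle $OXV$, and $(R,Q)$ lies in the open triangle $HXV$.

Each tuple in Proposition 6 is an affine function of $(1/p,1/q)$ whose value at $S$ is $z_S$. Moving our point slightly away from $S$ keeps it in the relevant open segment or triangle. So the validity hypothesis of Proposition 7 holds.

On these edges $1<p<q<\infty$, $q>2$, $0\le\nu<n/q$ and $0\le\kappa<n/p'$. By (4), $\zeta=\kappa$ on $(O,R]$ and $\zeta=-2\nu$ on $[R,Q)$. Hence (i) and (iii) give (a), and (ii) gives (b). For (c), use (iv) and the set $E\cap[1,2]$, for which $Z_l\subset[2^l,2^{l+1}]$. ∎

## 5. Sufficiency

Write $M_{\rm loc}=M^0_{E\cap[1,2]}$.

**Proposition 9.** *Assume (E1) with $0\le s\le1$, and let $(1/p,1/q)\in\mathcal T_s$.*

(A) $\|M_E^{\alpha_0}f\|_q\lesssim\|f\|_p$.

(B) $\||x|^{-\nu}M_{\rm loc}f\|_{L^q(B(0,1))}\lesssim\|f\|_p$.

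(C) *If $\kappa<\gamma$, then* $\|M_E^{\alpha_0+\kappa}f\|_q\lesssim\||x|^\kappa f\|_p$.

(D) *If $\gamma\le\kappa$ and $f$ is supported in $B(0,r)$, $r\le1$, then* $\|M_{\rm loc}f\|_q\lesssim r^\gamma\|f\|_p$.

*When $n=2$, $s=1$ and $p=q<\infty$, (D) is asserted only with $r^{\gamma'}$ in place of $r^\gamma$, for every $\gamma'<\gamma$.*

*Proof.* If $s=0$, then $\kappa=\gamma+\nu\ge\gamma>0$. So (C) is vacuous, and the point lies in $\mathcal T_{s'}$ for small $s'>0$. Since (E1) also holds with $s'$, we may assume $s>0$ in (A)–(C).

**(A)** This holds on $[O,P)$ by (T1), and on $[R,Q)$ by Corollary 8(a). The convex hull of these segments is $\mathcal T_s$.

**(C)** Since $\kappa-\gamma=(n-s)/q-1/p$, the relevant region is the convex hull of $(O,R)\cup[R,Q)$. On $[R,Q)$ we have $\kappa=0$. So Corollary 8(a), (b) and interpolation give (C).

For (B) and (D), put $M_jf=\sup_{t\in E\cap[1,2]}|A_t\Delta_jf|$ for $j\ge1$. Define $M_0$ in the same way, using $\Delta_{\le0}=\sum_{l\le0}\Delta_l$. For $1\le t\le2$ and $j\ge0$, the kernels of $A_t\Delta_j$ and $A_t\Delta_{\le j}$ are
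$$O_N\big(2^j\langle2^j(|x|-t)\rangle^{-N}\big). \tag{8}$$

**(B)** On $[O,R]$ we have $\nu=0$, so (A) applies. On $(R,Q)$ use Corollary 8(c). For the other points we first show that
$$\|M_{\rm loc}f\|_{L^q(B(0,r))}\lesssim r^\nu\|f\|_p,\qquad r=2^{-m}\le1, \tag{9}$$
throughout $\mathcal T_s$.

We know (9) on $[O,R]\cup[R,Q)$. By Hölder's inequality it persists when $q$ is lowered. This proves (9) if $s=1$.

If $s<1$, it suffices by interpolation to treat $p=q\le2$ with $\gamma>0$. By (8), the kernel of $A_t\Delta_{\le m}$ has $L^{p'}$ norm $O(r^{-1/p})$, so this part satisfies (9). For $j>m$ we have
$$\|M_jf\|_{L^1(B(0,r))}\lesssim r^{n-1}(2^jr)^s\|f\|_1,\qquad \|M_jf\|_{L^2(B(0,r))}\lesssim2^{-j(n-1)/2}(2^jr)^{s/2}\|f\|_2.$$
For the first bound, integrate the supremum of (8) in polar coordinates about the source point. Each sphere meets $B(0,r)$ in area $O(r^{n-1})$. The radius ranges over an interval of length at most $2r$, so by (E1) the radial integral is $O((2^jr)^s)$. The second bound follows by rescaling (5) and Lemma 5(c), which holds for every ball.

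Interpolating the two gives the bound $r^\nu(2^jr)^{-\gamma}$. Summing over $j>m$ proves (9).

Now put $N_m(f)=2^{m\nu}\|M_{\rm loc}f\|_{L^q(B(0,2^{-m}))}$. At an interior point of $\mathcal T_s$, vary $p$ in (9) and apply Lemma 4. This gives $\sum_mN_m(f)^p\lesssim\|f\|_p^p$. By Hölder's inequality this estimate also persists when $q$ is lowered, so it holds on $(O,P)$. Since $p\le q$, (B) follows.

**(D)** At $O$ the bound $r^{n-1}$ is immediate. The region in question is the closed triangle $OPQ$ without $[P,Q]$.

By (8), (5) and (E1), we have $\|M_j\|_{p\to q}\lesssim2^{-j\gamma}$ at $(1,1)$, $V$ and $H$. At these points $\gamma$ equals $-s$, $-1$ and $(n-1-s)/2$. If $s<n-1$, interpolation and (T4) give restricted weak type for $M_{\rm loc}$ on $[P,Q]$. (If $s=0$, the point $P=(1,1)$ is trivial, since $E\cap[1,2]$ is finite.) Real interpolation with the bound at $O$ gives (D), since $p\le q$ and $\gamma$ is affine.

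If $s=n-1$, then $n=2$, $s=1$ and $p=q$. In this case interpolate the bound at $O$ with (T1) for exponents close to $2$. ∎

### Proof of sufficiency in Theorems 1 and 2

Assume (E1), $(1/p,1/q)\in\mathcal T_s$, $\mu\ge0$ and (W1)–(W3). For $u=|x|^b$ and $v=|x|^a$, these conditions follow from (2). Split $u(x)t^\alpha A_tf(x)$ according to the position of the point $y$ on the sphere $|x-y|=t$.

*The part $|x|/4\le|y|\le4|x|$.* Here $t\le5|x|$. By (W1) and $\mu\ge0$, we have $u(x)t^\mu\lesssim v(y)$. So this part is $O(M_E^{\alpha_0}(vf)(x))$, and (A) applies.

*The part $|y|>4|x|$.* If $2^j\le t\le2^{j+1}$, then $|x|<2^j$ and $2^{j-1}\le|y|\le2^{j+2}$. Let $g_j$ be the restriction of $vf$ to this annulus. By (W1), this part is at most a constant times
$$\sup_j\,1_{\{|x|<2^j\}}\,|x|^{-\nu}\,2^{j(\alpha_0+\nu)}M^0_{E\cap[2^j,2^{j+1}]}g_j(x).$$
By (B) and scaling, the $j$th term has $L^q$ norm $O(\|g_j\|_p)$. Take the $\ell^q$ norm in $j$ and use $p\le q$.

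*The part $|y|<|x|/4$.* Here $t\approx|x|$. If $\kappa<\gamma$, then by (W2) this part is $O(M_E^{\alpha_0+\kappa}(|\cdot|^{-\kappa}vf)(x))$, and (C) applies. If $\gamma\le\kappa$, then by (D) and scaling its $L^q(D_k)$ norm is at most a constant times
$$u_k\sum_{l\le k}w_l\|vf\|_{L^p(D_l)},$$
and (T5) applies.

In the exceptional planar case of Theorem 1, use the last argument with some $\gamma'\in(a,\gamma)$ in place of $\gamma$. ∎

## 6. Necessity

We use the standard test functions; compare [BCSS, AHRS]. Let $E$ be $s$-regular, and suppose $\|uM_E^\alpha f\|_q\lesssim\|vf\|_p$ with $u,v$ tame. Let $E_L=E\cap[L,C_0L]$ and $0<r\le L/10$. By (E2), for $\delta\le L$ the $\delta$-neighbourhood of $E_L$ has measure $\gtrsim\delta^{1-s}L^s$.

*Shell.* Take $t\in E_L$ and $f=1_{\{||y|-t|<r\}}$. Then $A_tf=1$ on $r/2<|x|<r$. This gives (W1).

*Plate.* Let $\delta=r^2/L$, write $y=(y',y_n)$, and let $f$ be the indicator of $\{|y'-2re_1|<r,\ |y_n|<2\delta\}$. Suppose $|x'-2re_1|<r/2$ and $|x_n-t|<\delta$ for some $t\in E_L$. Then the lower cap of the sphere over $|y'-x'|<r/2$ lies in the plate, so $A_tf(x)\gtrsim(r/L)^{n-1}$. These $x$ fill a set of measure $\gtrsim L^n(r/L)^{n+1-2s}$. This gives (W2).

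*Annulus.* Let $f=1_{\{r<|y|<2r\}}$. If $t\in E_L$ and $||x|-t|<r$, then $A_tf(x)\gtrsim(r/L)^{n-1}$. Hence
$$\|uM_E^\alpha f\|_{L^q(L/2<|x|<2C_0L)}\gtrsim\frac{L^\mu u(L)}{v(r)}\Big(\frac rL\Big)^\gamma\|vf\|_p. \tag{10}$$

Now take $L\le1$ and translate these three examples by a vector of length $4C_0$. Both weights are then comparable to $1$ on the relevant sets. We get $L^\mu(r/L)^\eta\lesssim1$ for $\eta=\nu,\kappa,\gamma$. Hence $\mu,\nu,\kappa,\gamma\ge0$.

**The full set of radii.** Let $E=(0,\infty)$ and $f=\sum_lh_l2^{-ln/p}v(2^l)^{-1}1_{D_l}$ with $h_l\ge0$. Taking $t=|x|$ gives
$$\|uM_E^\alpha f\|_{L^q(D_k)}\gtrsim u_k\sum_{l\le k}w_lh_l.$$
By (T5), this implies (W3). The translated version, with $l\le k=0$, gives $(2^{l\gamma})_{l\le0}\in\ell^{p'}$. This excludes $\gamma=0$, where $p'=n$. Theorem 2 is proved.

**Power weights.** Conditions (W1), (W2) and $\mu\ge0$ give $\mu=a-b$ and $-\nu\le b\le a\le\kappa$.

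Add $N$ normalised annulus examples with $r=L/10$ and widely separated $L$. Then (10) gives $N^{1/q}\lesssim N^{1/p}$, so $p\le q$.

If $q<\infty$, fix $r=1$ and sum the $q$th powers of (10) over $L=(10C_0)^i$, $i\ge1$. Convergence forces $a<\gamma$.

If $q=\infty$, then $\nu\ge0$ forces $p=\infty$. Take $f=|y|^{-a}1_{B(0,1)}$ and $t\in E_{10}$. For $||x|-t|<2^{-N}$, the annulus example gives $A_tf(x)\gtrsim\sum_{l=1}^N2^{l(a-n+1)}$. So again $a<n-1=\gamma$.

Finally suppose $a=b$. Apply (1) to $f(\cdot-x_0)$ with $f$ compactly supported, divide by $|x_0|^a$, and let $|x_0|\to\infty$. This gives (1) with $a=b=0$, and therefore $\gamma>0$. This proves the converse in Theorem 1. ∎

**The exclusion in Theorem 2 is needed.** Let $n=2$, $2<p=q<\infty$ and $\alpha=0$, so that $\kappa=\gamma=1-2/p$. Fix a compact null set $\mathcal B$, away from the origin, that contains a unit segment in every direction. Choose continuous $g_i\ge0$, supported in a fixed annulus and equal to $1$ near $\mathcal B$, with $\|g_i\|_p\le4^{-i}$.

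For $x\in D_0$, take a segment of $r\mathcal B$ perpendicular to $x$. The circle centred at $x$ through its midpoint stays within $O(r^2)$ of the segment along its length. So for $r_i=2^{l_i}$ small enough, $f_i=g_i(\cdot/r_i)$ satisfies $M_E^0f_i\gtrsim r_i$ on $D_0$.

Define weights, constant on dyadic annuli, by $u_k=2^{-|k|}$ and $w_l=\sum_{i\ge1}2^{-i-|l-l_i|}$. They are tame. Both sequences are summable, so (W1)–(W3) hold. But $\|vf_i\|_p\lesssim2^{-i}r_i$, so the inequality fails.

## 7. The planar estimate at $X$

It remains to prove Proposition 6(i) at $X$ when $n=2$ and $s\ge1/2$. Put $d=1+2s\in[2,3]$. Then
$$p=1+\tfrac{5d}9\in(2,\tfrac83],\qquad q=\tfrac95p\in[\tfrac{19}5,\tfrac{24}5],\qquad \lambda=\tfrac1p-\tfrac12,$$
and we must show that $\|k^\lambda U_kf\|_q\lesssim\|f\|_p$.

We follow the bilinear scheme of [SL]. To obtain an estimate that is global in time, we treat all angular scales together. By a partition of unity and rotations, we may replace $\chi$ by a cutoff supported where $\omega=\arg\xi$ satisfies $|\omega|\le1/100$.

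**Step 1: decomposition.** Take $\phi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\phi(\cdot-i)=1$. Put
$$\phi_{j,i}(\omega)=\phi(2^j\omega-i),\qquad \Phi_j(\omega,\omega')=\sum_{|i-i'|\le6}\phi_{j,i}(\omega)\phi_{j,i'}(\omega').$$
Then $\Phi_j=1$ if $|\omega-\omega'|\le4\cdot2^{-j}$, and $\Phi_j=0$ if $|\omega-\omega'|\ge8\cdot2^{-j}$. Consequently
$$\Phi_j-\Phi_{j+1}=\Phi_j(1-\Phi_{j+1})=\sum_{|i-i'|\le6}\ \sum_{|h-h'|>6}(\phi_{j,i}\phi_{j+1,h})(\omega)\,(\phi_{j,i'}\phi_{j+1,h'})(\omega').$$
For $4^J\le k<4^{J+1}$, use the identity $1=\sum_{0\le j<J}(\Phi_j-\Phi_{j+1})+\Phi_J$ on the support of the cutoffs. This gives
$$U_kf\,U_kg=\sum_{j\ge0}\sum_{\pi\in\Pi_j}B_\pi(f,g),\qquad B_\pi(f,g)(k,x)=1_{T_\pi}(k)\,W_\pi(x,k),$$
where $W_\pi(\cdot,t)=e^{it|D|}m_\pi(D)f\cdot e^{it|D|}m'_\pi(D)g$.

For $\pi\in\Pi_j$ write $\theta=2^{-j}$. The cutoffs $m_\pi,m_\pi'$ are smooth at angular scale $\theta$. They are supported in a sector $\Gamma_\pi\subset\{1/4\le|\xi|\le4,\ |\omega|\le1/100\}$ of aperture $O(\theta)$. For fixed $j$, these sectors have bounded overlap. There are two kinds of terms:

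1. $T_\pi=[4\theta^{-2},\infty)$, and the two supports are separated by an angle $\approx\theta$;
2. $T_\pi=[\theta^{-2},4\theta^{-2})$.

**Step 2: one term.** We claim that for $5/3<r<2$,
$$\|B_\pi(f,g)\|_r\lesssim\theta^{1-d/r}\|\hat f\|_{L^2(\Gamma_\pi)}\|\hat g\|_{L^2(\Gamma_\pi)}. \tag{11}$$
Normalise the two norms on the right to be $1$.

For terms of the second kind, Bernstein's inequality gives $\|W_\pi(\cdot,k)\|_r\lesssim\theta^{1-1/r}$. Also $\#(Z\cap T_\pi)\lesssim\theta^{-2s}$, so (11) follows.

For terms of the first kind we use Wolff's bilinear cone theorem [W]. After Lorentz rescaling (see [SL, Lemma 2.5] or [LZ, Lemma 3.1]), it states that
$$\|W_\pi\|_{L^r(\mathbb R^3)}\lesssim\theta^{1-3/r}.$$
Let $\mathbf e$ be a unit vector in $\Gamma_\pi$. Then $|\xi|-\xi\cdot\mathbf e=O(\theta^2)$ on $\Gamma_\pi$. So the spectrum of $t\mapsto W_\pi(x-t\mathbf e,t)$ lies in $[-C\theta^2,C\theta^2]$. Therefore
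$$\|W_\pi(\cdot,k)\|_r^r\lesssim\theta^2\int\langle\theta^2(t-k)\rangle^{-2}\|W_\pi(\cdot,t)\|_r^r\,dt.$$
By (3), the sum over $k\in Z$ is $O(\theta^{2-2s}\theta^{r-3})=O(\theta^{r-d})$. This proves (11).

Now interpolate (11), for a slightly smaller $r$, with the trivial bound $\|B_\pi(f,g)\|_\infty\lesssim\|\hat f\|_{L^1(\Gamma_\pi)}\|\hat g\|_{L^1(\Gamma_\pi)}$. For some $\rho\in(1,2)$ depending on $r$, we get
$$\theta^{d/r-1}\|B_\pi(f,g)\|_r\lesssim N_\pi(f)N_\pi(g),\qquad N_\pi(f)=\theta^{\frac12-\frac1\rho}\|\hat f\|_{L^\rho(\Gamma_\pi)}. \tag{12}$$

**Step 3: all terms.** For $\sigma>2$ we have
$$\sum_j\sum_{\pi\in\Pi_j}N_\pi(f)^\sigma\lesssim\|f\|_2^\sigma. \tag{13}$$
This type of bound is familiar from refined Strichartz estimates; see [BV] and [LZ, Lemma 4.2]. To prove it, let $h=|\hat f|$ with $\|h\|_2=1$, and split $h$ at height $\theta^{-1/2}$. Since $\sigma\ge\rho$, the large parts contribute at most a constant times
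$$\Big(\int h^\rho\sum_{j:\,2^{j/2}<h}2^{j(2-\rho)/2}\Big)^{\sigma/\rho}\lesssim1.$$
By Hölder's inequality on $\Gamma_\pi$, the small parts contribute at most a constant times
$$\int h^\sigma\sum_{j:\,2^{j/2}\ge h}2^{j(2-\sigma)/2}\lesssim1.$$
This proves (13).

Take $\sigma=6/p>2$. By (12), (13) and the Cauchy–Schwarz inequality, the map
$$(f,g)\mapsto\big(\theta^{d/r-1}B_\pi(f,g)\big)_{j,\pi}$$
is bounded from $L^2\times L^2$ to $\ell^{3/p}(L^r(Z\times\mathbb R^2))$.

**Step 4: interpolation with $L^\infty$.** For $k\ge\theta^{-2}$, split $m_\pi$ smoothly into $O(\theta k^{1/2})$ pieces of aperture $k^{-1/2}$. If a piece has direction $\mathbf e$, its product with $e^{ik(|\xi|-\xi\cdot\mathbf e)}$ is a bump function adapted to a $1\times k^{-1/2}$ rectangle. So the kernel of $e^{ik|D|}m_\pi(D)$ has $L^1$ norm $O(\theta k^{1/2})$. The same holds for $m_\pi'$. Thus
$$\sup_{j,\pi}\|\theta^{-2}k^{-1}B_\pi(f,g)\|_\infty\lesssim\|f\|_\infty\|g\|_\infty.$$

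Let $\tilde q$ be close to $q$, and take $r=\tilde q/p$, which is close to $9/5$. Interpolate the last bound bilinearly with Step 3, giving weight $2/p$ to Step 3. With $\tilde\zeta=1-1/p-d/\tilde q$, the result is
$$\sum_j\sum_{\pi\in\Pi_j}\Big(2^{2j\tilde\zeta}\|k^{2\lambda}B_\pi(f,f)\|_{\tilde q/2}\Big)^{3/2}\lesssim\|f\|_p^3. \tag{14}$$

**Step 5: conclusion.** The spatial spectrum of $B_\pi$ lies in $\Gamma_\pi+\Gamma_\pi$. This set is contained in a sector with the same angles and with $1/4\le|\xi|\le8$. For fixed $j$, smooth cutoffs to these sectors have bounded overlap and uniformly integrable kernels. Interpolating between the exponents $1$, $2$ and $\infty$ gives
$$\Big\|\sum_{\pi\in\Pi_j}k^{2\lambda}B_\pi\Big\|_m\lesssim\Big(\sum_{\pi\in\Pi_j}\|k^{2\lambda}B_\pi\|_m^{m_*}\Big)^{1/m_*},\qquad m_*=\min(m,m').$$
For $m=\tilde q/2\in[3/2,3]$ we have $m_*\ge3/2$. So by (14), the functions $F_j=k^\lambda|\sum_{\pi\in\Pi_j}B_\pi(f,f)|^{1/2}$ satisfy
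$$\sum_j\big(2^{j\tilde\zeta}\|F_j\|_{\tilde q}\big)^3\lesssim\|f\|_p^3.$$

Use this with $1/\tilde q=1/q_\pm=1/q\pm\epsilon$, for which $\tilde\zeta=\mp d\epsilon$. We obtain a sequence $c$ with
$$\|F_j\|_{q_\pm}\le2^{\pm d\epsilon j}c_j,\qquad \|c\|_{\ell^3}\lesssim\|f\|_p.$$
By Hölder's inequality, $\|F_jF_{j'}\|_{q/2}\le2^{-d\epsilon|j-j'|}c_jc_{j'}$. Since $k^\lambda|U_kf|\le\sum_jF_j$ and $q>3$, Lemma 3 gives $\|k^\lambda U_kf\|_q\lesssim\|f\|_p$. This completes the proofs of Proposition 6 and of Theorems 1 and 2. ∎
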